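\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FH}{\mathcal F\dot H^{s_c}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\sH}{\mathsf H}

\begin{document}
\title[Mass-subcritical NLS]{The optimal range of powers for a sharp scattering condition for mass-subcritical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation with a short-range mass-subcritical power $p$ and data in the scale-critical weighted $L^2$ space. Masaki found a non-scattering datum of least norm when $p>1+4/(N+2)$. We show that a positive scattering threshold exists, and is attained, if and only if
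$p>1+8/(N-1+\sqrt{N^2+30N+33})$.
This covers the whole short range for $N\le4$. For the remaining powers we find arbitrarily small compactly supported data which do not scatter in the critical space. The main tool is a space-time estimate for the nonlinearity near the zeros of the solution.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the Cauchy problem
\begin{equation}\tag{NLS}\label{NLS}
i\partial_tu+\Delta u=-|u|^{p-1}u\quad\text{on }\R^{1+N},\qquad u(0)=u_0\in\FH,
\end{equation}
in the short-range mass-subcritical case
\begin{equation}\label{short}
1+\frac2N<p<1+\frac4N .
\end{equation}
Here $s_c=\frac2{p-1}-\frac N2\in(0,\frac N2)$, and the norm $\norm f_{\FH}=\norm{|x|^{s_c}f}_{L^2}$ is invariant under the scaling of the equation. We write $U(t)=e^{it\Delta}$. A solution \emph{scatters} if it exists for all $t\ge0$ and $U(-t)u(t)$ converges in $\FH$ as $t\to\infty$. The lower bound in \eqref{short} is necessary for scattering \cite{Ba}. The ground state $Q$ gives a solution $e^{it}Q$ which does not scatter.

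Small data scattering in weighted spaces goes back to \cite{CW,GOV}. To our knowledge, the widest range for $\FH$ is that of Nakanishi and Ozawa \cite{NO}. They treat data of finite mass as long as $s_c\le p$, which is less than the whole short range when $N\ge4$. Cazenave and Naumkin \cite{CN} reach all short-range powers, but for a special class of data subject to a non-vanishing condition.

For large data, Masaki \cite[Theorem 1.1]{Ma2}, extending \cite{Ma1}, proved the following. If \eqref{short} holds and $p>1+\frac4{N+2}$, that is $s_c<1$, then \eqref{NLS} is locally well-posed in $\FH$, and among the data which do not scatter there is one of least norm. The same restriction $s_c<1$ appears in the later work on this space \cite{KMMV,GSWY}. We determine exactly how far the existence of the threshold extends.

\subsection{Main results}
Put
\[
p_*(N)=1+\frac8{N-1+\sqrt{N^2+30N+33}} .
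\]
Thus $p_*-1$ is the positive root of $2(N+1)\sigma^2+(N-1)\sigma-4=0$. We have $p_*\le1+\frac2N$ if and only if $N\le4$. In view of \cite{Ma2}, it remains to consider $s_c\ge1$, and our positive result concerns
\begin{equation}\label{range}
N\ge3,\qquad \max\Big(1+\frac2N,\ p_*(N)\Big)<p\le1+\frac4{N+2}.
\end{equation}
Let $q$ be the large number fixed in Section \ref{ss:exp}, and let $\frac NR=\frac N2-s_c-\frac1q$. A \emph{solution} on $[0,T)$ is a distributional solution of \eqref{NLS} such that $U(-t)u(t)\in C([0,T);\FH)$ and
\begin{equation}\label{Su}
\int_0^{T'}t^{s_cq-\frac12}\norm{u(t)}_{L^R}^q\,dt<\infty\qquad\text{for all }T'<T .
\end{equation}
Let $S_+$ be the set of data all of whose maximal solutions scatter, and let
\[
\ell_c=\inf\{\norm{u_0}_{\FH}\ |\ u_0\in\FH\setminus S_+\}.
\]
By time reversal, negative times lead to the same number.

\begin{theorem}\label{thm1}
Assume \eqref{range}.
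\begin{enumerate}
\item Every $u_0\in\FH$ has a solution. If also $u_0\in L^2$, the maximal solution is unique, and it depends continuously on $u_0$ in $L^2\cap\FH$.
\item We have $0<\ell_c<\norm Q_{\FH}$, and there is $u_{0,c}\in\FH\setminus S_+$ with $\norm{u_{0,c}}_{\FH}=\ell_c$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $N\ge5$ and $1+\frac2N<p\le p_*(N)$. For every $\eps>0$ there is $u_0\in L^2$, supported in the unit ball and with $\norm{u_0}_{L^2}<\eps$, such that for the global $L^2$-solution $u$, the function $U(-t)u(t)$ has no limit in $\FH$ as $t\to\infty$.
\end{theorem}

Together with \cite[Theorem 1.1]{Ma2}, these give a complete answer.

\begin{corollary}
Assume \eqref{short}. There is a positive threshold for scattering in $\FH$ if and only if $p>p_*(N)$, and it is then attained. This is so for all short-range powers if and only if $N\le4$.
\end{corollary}

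\begin{remark}
For $N\ge4$ the inequality $\ell_c>0$ already improves on \cite{NO}. When $N=5$, for instance, the lower limits for $p$ are $11/7$ in \cite{Ma2}, $3/2$ in \cite{NO}, and $p_*=(5+\sqrt{13})/6\approx1.434$ here. As $N\to\infty$, the admissible weights $s_c$ reach up to $7/2$.
\end{remark}

\begin{remark}
One assertion of \cite[Theorem 1.1]{Ma2} is not extended: for $s_c\ge1$ we do not prove uniqueness for data of infinite mass. This is why $S_+$ is defined through all solutions. Every solution with datum of norm less than $\ell_c$ scatters, and some solution with datum $u_{0,c}$ does not. We also point out that Theorem \ref{thm2} concerns the topology of $\FH$, and says nothing about scattering in $L^2$.
\end{remark}

We describe the proof and its sources. The pseudo-conformal transform turns the weight into $s_c$ derivatives, and these must pass through a nonlinearity which is singular at the zeros of the solution. By work of Bourdaud--Meyer \cite{BM} and Oswald \cite{Os}, such a map can carry half a derivative more in $L^2$ than its H\"older order suggests. Pineau and Taylor \cite{PT} combined this fact with Kato's device \cite{Ka} of trading space derivatives for time derivatives. They obtained well-posedness in $H^s$ for subcritical $s<\min(p+\frac52,2p+1)$. We follow their division into an elliptic and a resonant part. Here the elliptic part produces $p_*$. For the resonant part, the bound $2p+1$ is too weak in high dimensions. We go beyond it by a Campanato-type iteration, based on a Hardy inequality in time and one space variable (Lemma \ref{hardy}).

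The minimizer is obtained from weak limits, in the spirit of \cite{BG}, without the stability theory that forces $s_c<1$ in \cite{Ma2}. Theorem \ref{thm2} uses solutions which vanish on a hyperplane, as do the ill-posedness results of \cite{CDW,PT}.

Section \ref{s2} contains preliminaries and Section \ref{s3} the main estimate. The local theory is in Section \ref{s4}, and concentration compactness in Section \ref{s5}. Theorems \ref{thm2} and \ref{thm1} are proved in Sections \ref{s6} and \ref{s7}.

\section{Preliminaries}\label{s2}
From now on $N\ge3$ and $1+\frac2N<p\le1+\frac4{N+2}$. We write $\norm\cdot_b$ for the norm of $L^b(\R^N)$, and
\[
\sigma=p-1,\quad s=s_c,\quad \beta=s\sigma=2-\tfrac{N\sigma}2,\quad R_0=\tfrac{2N}{N-2s},\quad F(z)=|z|^\sigma z .
\]
Then $\sigma<1\le s$, $\frac4{N+2}\le\beta<1$, $\dot H^s\subset L^{R_0}$ and $N\sigma/R_0=2-2\beta$. A direct computation gives
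\begin{equation}\label{pstar}
p>p_*(N)\iff s-2+2\beta<p+\tfrac12 .
\end{equation}

We use the $L^2$ theory of Tsutsumi \cite{Ts} (see \cite[Section 4.6]{Caz}). Each $u_0\in L^2$ has a unique global solution in $C(\R;L^2)\cap L^{4(p+1)/(N\sigma)}_{\rm loc}L^{p+1}$, and its mass is conserved. On a bounded time interval, its Strichartz norms are bounded in terms of the mass, and it depends continuously on $u_0$ in these norms.

\subsection{The pseudo-conformal transform}
Write $u(t,x)=t^{-N/2}e^{i|x|^2/4t}v(\tau,x/t)$ with $\tau=-1/t$. Then
\begin{equation}\label{v}
i\partial_\tau v+\Delta v=-|\tau|^{-\beta}F(v),\qquad\tau<0,
\end{equation}
and $U(-\tau)v(\tau)=\mathcal GU(-t)u(t)$, where $\mathcal G\phi(x)=(4\pi i)^{-N/2}\int e^{-ix\cdot y/2}\phi(y)\,dy$. The operator $\mathcal G$ is unitary on $L^2$, and $\norm{\mathcal G\phi}_{\dot H^s}=2^{-s}\norm\phi_{\FH}$. Admissible Strichartz norms of $u$ and $v$ agree. The integral in \eqref{Su} becomes
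\[
\norm v_{S(J)}^q=\int_J|\tau|^{-1/2}\norm{v(\tau)}_R^q\,d\tau .
\]
Accordingly, a solution of \eqref{v} on $J=[\tau_0,T)$, $-\infty\le\tau_0<T\le0$, is required to satisfy $U(-\tau)v\in C(J;\dot H^s)$ and $\norm v_{S([\tau_0,T'])}<\infty$ for $T'<T$. Its \emph{datum} $f$ is the value of $U(-\tau)v(\tau)$ at $\tau_0$. It scatters when $T=0$ and $v(\tau)$ converges in $\dot H^s$ as $\tau\uparrow0$.

\subsection{Function spaces and Strichartz estimates}\label{ss:str}
In this subsection and the next, $\delta\in(0,1)$ is arbitrary and
\begin{equation}\label{exps}
\frac1m=\frac12-\frac\delta N,\qquad\rho=\frac2\delta,\qquad R=\frac{N\sigma}{2\delta},\qquad\text{so that}\quad\frac1{m'}=\frac\sigma R+\frac1m .
\end{equation}
Let $I_k=[-4^{-k},-4^{-k-1}]$ for $k\in\Z$, and define
\begin{gather*}
\norm w_{Y(J)}^2=\sum_k\norm w_{L^\rho(J\cap I_k;L^m)}^2,\qquad
\norm G_{Y'(J)}^2=\sum_k\norm G_{L^{\rho'}(J\cap I_k;L^{m'})}^2,\\
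\norm w_{X(J)}=\norm w_{L^\infty(J;L^2)}+\norm w_{Y(J)} .
\end{gather*}
The following is a variant of the Lorentz space estimates of \cite{NO}.

\begin{lemma}\label{str}
$\norm{U(\tau)f}_X\ls\norm f_2$ and $\norm{\int_{\inf J}^\tau U(\tau-\tau')G(\tau')\,d\tau'}_{X(J)}\ls\norm G_{Y'(J)}$.
\end{lemma}
\begin{proof}
Consider the Duhamel operator, retarded or not, from $L^{\rho'}(I_{k'};L^{m'})$ to $L^\rho(I_k;L^m)$. Its norm is $\ls2^{-\delta|k-k'|}$. For $|k-k'|\le1$ this is the usual Strichartz estimate. Otherwise it follows from $\norm{U(\tau)}_{L^{m'}\to L^m}\ls|\tau|^{-\delta}$ and H\"older's inequality. So the operator maps $Y'$ to $Y$, and the $TT^*$ argument gives the rest.
\end{proof}

Let $P_{\le l}$ be a smooth Fourier cutoff, equal to $1$ on $|\xi|\le2^l$ and supported in $|\xi|\le2^{l+1}$. Put $P_l=P_{\le l}-P_{\le l-1}$, $P_{>l}=1-P_{\le l}$ and $f_l=P_{\le l}f$. Whenever $l$ is given, we write
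\[
r=2^{-l},\qquad g^*(x)=\sup_z\langle z\rangle^{-N-1}|g(x+rz)| .
\]
If $\hat g$ is supported in $|\xi|\ls1/r$, then $\norm{g^*}_b\ls\norm g_b$ for $b\ge1$ and $(r\nabla g)^*\ls g^*$. These are Peetre's inequalities \cite[Sections 1.3, 1.4]{Tr}. Clearly $g^*(x')\ls g^*(x)$ when $|x-x'|\ls r$.

\subsection{Estimates on the nonlinearity}
For vector-valued $f$, $0<\theta\le1$ and $0\le\mu<2$, set
\[
\psi(\zeta_0,\zeta_1)=|\zeta_1|^{1+\theta}(|\zeta_0|+|\zeta_1|)^{\mu-\theta},\qquad\Psi_l^{\theta,\mu}(f)=\psi(f_l,r\nabla f_l).
\]
The next lemma is a dyadic form of the estimates in \cite{BM,Os,PT}.

\begin{lemma}\label{BMlem}
Let $1<b\le\tilde b<\infty$, $\frac1b=\frac\mu R+\frac1{\tilde b}$, $\theta<\mu+\frac1b$ and $\gamma_0<1+\theta$. For $f\in L^R$,
\begin{equation}\label{BM}
\norm{\Psi_l^{\theta,\mu}(f)}_b\ls\norm f_R^\mu\sum_{i\le l}2^{\gamma_0(i-l)}\norm{P_if}_{\tilde b}.
\end{equation}
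For $\mu=0$ this also applies to derivatives of functions in $L^R$.
\end{lemma}
\begin{proof}
The function $\psi$ is homogeneous of degree $1+\mu$ and Lipschitz on the unit sphere. Hence
\begin{equation}\label{lip}
|\psi(\zeta)-\psi(\zeta')|\ls(|\zeta|+|\zeta'|)^\mu|\zeta-\zeta'| .
\end{equation}
For $0\le\kappa<1$ we have $\int_{|z|<1}|\zeta_0+\zeta_1z|^{-\kappa}dz\ls(|\zeta_0|+|\zeta_1|)^{-\kappa}$. Since $(\theta-\mu)b<1$, it follows that for $0<\eps<1$,
\[
\int_{|z|<1}\psi(\zeta_0+\zeta_1z,\eps\zeta_1)^b\,dz\ls\eps^{(1+\theta)b}\psi(\zeta_0,\zeta_1)^b .
\]
Take $\eps=2^{-L}$ and $(\zeta_0,\zeta_1)=(f_l,r\nabla f_l)(x)$. For $|z|<1$, the pair $(f_{l+L},\eps r\nabla f_{l+L})(x+rz)$ differs from $(\zeta_0+\zeta_1z,\eps\zeta_1)$ by at most a multiple of $(r^2\nabla^2f_l)^*(x)+\sum_{l<i\le l+L}(P_if)^*(x)$. We use \eqref{lip} and integrate in $z$ and $x$:
\[
\norm{\Psi_{l+L}}_b\le C\eps^{1+\theta}\norm{\Psi_l}_b+C_L\norm f_R^\mu\sum_{i\le l+L}4^{i-l}\norm{P_if}_{\tilde b}.
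\]
Here $C$ does not depend on $L$. Fix $L$ with $C\eps^{1+\theta}\le\eps^{\gamma_0}$ and iterate. As $\gamma_0<2$, this proves \eqref{BM} when $\hat f$ vanishes near the origin. In general, apply that case to $P_{>-n}f$ and use Fatou's lemma. For the last assertion, replace $f$ by $f_{l+1}$.
\end{proof}

For complex-valued $f$ and $0<\mu<2$, let $F_\mu(z)=|z|^\mu z$ and
\[
\cR_l^\mu(f)=\Psi_l^{1,\mu}(f)+(f_l^*)^\mu(r^2\nabla^2f_l)^* .
\]

\begin{lemma}\label{taylor}
The function $\cR_l^\mu(f)$ obeys the bound \eqref{BM} for all $\gamma_0<\min(2,1+\mu+\frac1b)$. Its values at points within distance $O(r)$ are comparable. For $\mathfrak m\in C_c^\infty$ and $D=-i\nabla$,
\begin{equation}\label{mult}
\big|\big(\mathfrak m(rD)-\mathfrak m(0)-\nabla\mathfrak m(0)\cdot rD\big)F_\mu(f_l)\big|\ls_{\mathfrak m}\cR_l^\mu(f).
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from $\Psi^{1,\mu}_l\le\Psi_l^{\theta,\mu}$, and the second from \eqref{lip}. For the third, we have $|F_\mu(\zeta+d)-F_\mu(\zeta)-F_\mu'(\zeta)d|\ls|d|^2(|\zeta|+|d|)^{\mu-1}$. Take $\zeta=f_l(x)$ and $d=rz\cdot\nabla f_l(x)$. Then $F_\mu(f_l(x+rz))$ differs from its first order Taylor polynomial in $z$ by $O(\langle z\rangle^C\cR_l^\mu(f)(x))$. Integrate this against the kernel of $\mathfrak m(D)$.
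\end{proof}

We also have $\norm{F(f)-F(f_l)}_{m'}\ls\norm f_R^\sigma\norm{P_{>l}f}_m$. Hence, for $\gamma_0<\min(2,p+\frac12)$,
\begin{equation}\label{tailF}
\norm{P_{>l}F(f)}_{m'}\ls\norm f_R^\sigma\sum_{i\le l}2^{\gamma_0(i-l)}\norm{P_{>i}f}_m .
\end{equation}
Put
\[
\nu(v;J)=\sup_k\big\||\tau|^{-\beta}\norm{v(\tau)}_R^\sigma\big\|_{L^{1/(1-\delta)}(J\cap I_k)} .
\]

\begin{lemma}\label{tails}
Let $1\le\gamma_1<\min(2,p+\frac12)$. Let $v$ solve \eqref{v} on $J$ with datum $f\in L^2$, in the sense that each $P_{>j}v$ satisfies Duhamel's formula. Suppose that $\norm{P_{>j}v}_{X(J)}=O(1+2^{-j/2})$ and that $\nu=\nu(v;J)$ is small. Then
\[
\norm{P_{>j}(v-U(\tau)f)}_{X(J)}\ls\nu\sum_{i\le j}2^{\gamma_1(i-j)}\norm{P_{>i}f}_2 .
\]
\end{lemma}
\begin{proof}
Let $z_i=\norm{P_{>i}v}_{X(J)}$ and take $\gamma_0>\gamma_1$ in \eqref{tailF}. By Lemma \ref{str} and H\"older's inequality, the left side is $\ls\nu\sum_{i\le j}2^{\gamma_0(i-j)}z_i$. So the finite quantity $\tilde z_j=\sum_{i\le j}2^{\gamma_1(i-j)}z_i$ satisfies $\tilde z_j\ls\sum_{i\le j}2^{\gamma_1(i-j)}\norm{P_{>i}f}_2+\nu\tilde z_j$. The last term can be absorbed.
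\end{proof}

\subsection{Choice of exponents}\label{ss:exp}
Except in Section \ref{s6}, we now assume \eqref{range}. For large $q$ we take $\delta=1-\beta-\frac\sigma{2q}$ in \eqref{exps}, so that $\frac NR=\frac N2-s-\frac1q$. We put $\frac1{\rho_1}=\frac1\rho+\frac\sigma q$ and $\frac1{\tilde m}=\frac1m-\frac\sigma R$. H\"older's inequality gives $\nu(v;J)\ls\norm v_{S(J)}^\sigma$.

\begin{lemma}\label{param}
If $q$ is large, then $q\ge\max(R,\rho)$, $m\le\rho_1$, $\frac1{\tilde m}>0$ and $\frac1m+\frac{2\sigma}q\le\frac1{\rho'}$. Moreover, there are $\gamma>s$, $0<a<1$ and $0<c\le\frac12\min(\delta,\sigma)$ such that
\begin{gather}
\gamma+c<\min\Big\{\min(2,p+\tfrac12)+2\delta,\ \ 2+\tfrac{3a}m,\ \ 2+\tfrac am+\delta\Big\},\label{P1}\\
2\delta+\tfrac\delta N+\tfrac{2\sigma}q+2c\le2 .\label{P2}
\end{gather}
\end{lemma}
\begin{proof}
It is enough to check strict inequalities for $q=\infty$, $\gamma=s$, $a=1$, $c=0$. Then $\delta=1-\beta\le\frac{N-2}{N+2}$. So $\delta<\frac N{N+2}$ and $\delta<\frac N6$, which mean $m<\rho$ and $\frac1{\tilde m}>0$. Also $m>2>\rho'$. Since $\frac\delta N<\frac\sigma4$ and $\beta\ge\sigma$, we get \eqref{P2}.

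The inequality $s<p+\frac12+2\delta$ is \eqref{pstar}. If $s\le2$, the other parts of \eqref{P1} are trivial. If $s>2$, then $2\sigma<\beta<1$, so $p+\frac12<2$. In this case $\frac1m>\frac12-\frac\sigma4$ and $s<\frac72+\sigma-2\beta$ give
\[
s<\tfrac72-3\sigma<2+\tfrac3m,\qquad s<\tfrac72-\sigma-\beta<2+\tfrac1m+\delta .\qedhere
\]
\end{proof}

Lemma \ref{taylor} with $R=R_0$ and $b=2$, together with Bernstein's inequality, now gives
\begin{equation}\label{PjF}
\norm{P_jF(f)}_2\ls2^{-j(s-2+2\beta)}\norm f_{\dot H^s}^p .
\end{equation}
So each frequency piece of a solution satisfies Duhamel's formula in $L^2$.

\section{An estimate on a unit time interval}\label{s3}
Let $I=[0,T]$ with $1\le T\le4$, let $g$ be real with $|g|+|g'|\le20$, and let $M\in\Z\cup\{\infty\}$. Suppose that $v\in C(I;\dot H^s)$ solves
\begin{equation}\label{unit}
i\partial_tv+\Delta v=-gP_{\le M}F(v).
\end{equation}
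The truncation is used only to construct solutions, and no constant depends on $M$. Space-time norms in this section are taken over $I\times\R^N$. Put $\omega(i)=\min(1,2^{\gamma i})$ and
\[
\eta=\norm v_{L^qL^R},\qquad x_i=\norm{P_iv}_{L^\rho L^m}+2^{-c|i|}\norm{P_iv}_{L^\infty L^2},\qquad A_j=\sum_i\omega(i-j)x_i .
\]

\begin{proposition}\label{key}
If $\eta$ is small, then for each $j\in\Z$ we can write
\[
P_jv(t)=U(t)P_jv(0)+\int_0^tU(t-t')G_j(t')\,dt'+B_j(t),
\]
where $\norm{G_j}_{L^{\rho'}L^{m'}}+2^{c|j|}\norm{B_j}_{L^\infty L^2\cap L^\rho L^m}\ls\eta^\sigma A_j$.
\end{proposition}

\subsection{Error terms}
Write $\cR_l=\cR_l^\sigma(v)$. Bernstein's inequality gives $\norm{P_iv}_{L^\rho L^m}\ls2^{(\delta-c)i}x_i$ for $i\le0$. We claim that
\begin{align}
\norm{F(v)-F(v_l)}_{L^{\rho_1}L^{m'}}&\ls\eta^\sigma A_l,\label{e1}\\
\norm{\cR_l}_{L^{q/\sigma}L^2}&\ls\eta^\sigma2^{2\delta l+c|l|}A_l,\label{e2}\\
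\norm{\cR_l}_{L^{\rho_1}L^m}&\ls\eta^\sigma2^{(2\delta+\delta/N)l}A_l\qquad(l\ge0),\label{e3}\\
r^2\norm{\cR_l^{2\sigma}(v)}_{L^{\rho'}L^{m'}}&\ls\eta^{2\sigma}A_l\qquad(l\ge0).\label{e4}
\end{align}
The first is H\"older's inequality. The others follow from Lemma \ref{taylor} and \eqref{P1}, with $\gamma_0=\gamma+c-2\delta$ in \eqref{e2} and \eqref{e4}, and $\gamma_0=\gamma+c-2\delta-\frac\delta N$ in \eqref{e3}. In each case, passing from $L^{\tilde b}$ to $L^2$ or $L^m$ costs a factor $2^{2\delta i}$. In \eqref{e3} we also use $2^{-\delta i/N}\norm{P_iv}_{L^\rho L^m}\ls x_i$.

Let $0\le l\le l+L\le M-1$. Then
\begin{equation}\label{vl}
\partial_tv_l=i\Delta v_l+igF(v_l)+e_l,\qquad e_l=ig\big(P_{\le l}F(v)-F(v_l)\big).
\end{equation}
By Bernstein's inequality, $\norm{v_l}_\infty\ls r^{-N/R}\norm v_R$ and $\norm{\partial_tv_l}_\infty\ls r^{-2-N/R}\norm v_R+r^{-Np/R}\norm v_R^p$. Integrating over time intervals of length $r^2$ and using \eqref{P2}, we obtain $\norm{v_l}_{L^\infty L^\infty}\ls r^{-N/R-2/q}\eta$. Therefore
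\begin{equation}\label{pot}
r^2|v_l|^\sigma\ls\eta^\sigma .
\end{equation}
With $\phi_r(x)=r^{-N}\langle x/r\rangle^{-N-1}$, define
\[
\mathcal D_l=r^2\cR_l+r^2\phi_r*|F(v)-F(v_l)|+(r^4\nabla^4v_l)^*+\sum_{l<i\le l+L}(P_iv)^* .
\]
By \eqref{e1}, Young's inequality, \eqref{e3}, \eqref{P2} and $\gamma<4$,
\begin{equation}\label{D}
\norm{\mathcal D_l}_{L^m_{t,x}}\ls_LA_l .
\end{equation}
A \emph{box} is a set $\cB=I'\times K$, where $K$ is a cube of side $r$ and $I'\subset I$ is an interval with $|I'|\sim r^2$. Let $d_\cB$ be the mean of $\mathcal D_l$ over $\cB$. Then
\begin{multline}\label{box}
\int_{I'}\sup_K\Big(|e_l|+r|\nabla e_l|+\sum_{k=2,3}r^k|\partial_t\nabla^kv_l|\Big)dt\\
+\sup_\cB\Big(r^4|\nabla^4v_l|+\sum_{k\le2}r^k|\nabla^k(v_{l+L}-v_l)|\Big)\ls_Ld_\cB .
\end{multline}
Indeed, by \eqref{mult}, the quantities $|e_l|$, $r|\nabla e_l|$, $r^k|\nabla^kP_{\le l}F(v)|$ for $2\le k\le4$, and $r^k|\nabla^kP_iF(v)|$ for $k\le2$, $l<i\le l+L$, are all $\ls_Lr^{-2}\mathcal D_l$. At fixed time, $\mathcal D_l$ has comparable values throughout $K$. Now use the equation, and bound each supremum in time by the mean plus the integral of the time derivative.

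\subsection{A Hardy type inequality}
Matrices are measured in the Hilbert--Schmidt norm.

\begin{lemma}\label{hardy}
There is $\eta_1=\eta_1(N)>0$ with the following property. Let $K$ be a unit cube, $1\le|I'|\le4$, $0<\eps<1$, $|w|=1$, and let $\sH$ be a matrix with $|\sH|\ge N^{-1/2}$. Suppose that on $I'\times K$,
\begin{gather*}
|\nabla^2y-\sH|\le\eta_1|\sH|,\qquad|\partial_ty-iw|\le\eta_1(1+|y|)+e(t),\\
|\partial_t\nabla y|\le\eta_1(1+|\nabla y|)+e(t),\qquad\text{where }\int_{I'}e\,dt\le\eps^2 .
\end{gather*}
Then, with a constant depending only on $N$ and $a$,
\[
\iint_{I'\times K}\frac{dx\,dt}{(\eps^2+|y|)^a(\eps+|\nabla y|)^a}\ls\iint_{I'\times K}\frac{dx\,dt}{(1+|y|)^a(1+|\nabla y|)^a}.
\]
\end{lemma}
\begin{proof}
By Gronwall's inequality, for fixed $x$, each of $1+|y|$ and $1+|\nabla y|$ has comparable values for all $t$. We may assume that the first column of $\sH$ has norm at least $N^{-1/2}|\sH|$. Fix $x_2,\dots,x_N$ and cut the range of $x_1$ into intervals of length $\ell=1/\lceil|\sH|\rceil$. It suffices to prove the inequality on each of the resulting rectangles $\Omega$ in the $(t,x_1)$ plane.

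Let $\eps^2\le\mu\le1$ and $\eps\le\nu\le1$. For small $\eta_1$ the hypotheses imply:
\begin{enumerate}
\item[(i)] for fixed $x_1$, the set $\{t:|y|\le\mu\}$ has diameter $\ls\mu$;
\item[(ii)] for fixed $t$, the set $\{x_1:|\nabla y|\le\nu\}$ has diameter $\ls\nu\ell$.
\end{enumerate}
The part of $\Omega$ where $|\nabla y|>1$ is handled by (i), since $a<1$. So we may assume that $|\nabla y|\le1$ at some point of $\Omega$. Then $|\nabla y|\ls1$ on $\Omega$, and $1+|y|$ has comparable values on $\Omega$. The part where $|y|>1$ is handled by (ii). Hence we may also assume $|y|\ls1$ on $\Omega$.

Take two points of $\Omega_{\mu,\nu}=\Omega\cap\{|y|\le\mu,\ |\nabla y|\le\nu\}$. Comparing the values of $\nabla y$, and then of $y$, we find
\[
\ell^{-1}|x_1-x_1'|\ls\nu+\eta_1|t-t'|,\qquad|t-t'|\ls\mu+|x_1-x_1'| .
\]
Thus $|t-t'|+\ell^{-1}|x_1-x_1'|\ls\mu+\nu$. With (i) and (ii), this gives $|\Omega_{\mu,\nu}|\ls\ell\min(\mu,\nu)(\mu+\nu)\ls\ell\mu\nu$. Summation over dyadic $\mu$ and $\nu$ bounds the remaining integral by $C\ell$, as required.
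\end{proof}

\subsection{Decay near the zeros}
Let $W_l=r^2|\Delta v_l|$ and
\[
E_l=W_l\Big(\frac{W_l}{W_l+|v_l|}\Big)^{a/m}\Big(\frac{W_l}{W_l+r|\nabla v_l|}\Big)^{a/m},
\]
with $E_l=0$ where $W_l=0$. We also put $\Theta_l=r^2\Psi_l^{a/m,0}(\Delta v)+r^2\Psi_l^{a/m,0}(\nabla^2v)$. Since $\gamma<2+\frac{3a}m\le3+\frac am$, Lemma \ref{BMlem} gives
\begin{equation}\label{Theta}
\norm{\Theta_l}_{L^m_{t,x}}\ls A_l .
\end{equation}

\begin{lemma}\label{excess}
$\norm{E_l}_{L^m_{t,x}}\ls A_l$ for $0\le l\le M-1$.
\end{lemma}
\begin{proof}
Let $\eps=2^{-L}$, with $L$ to be chosen. Tile $I\times\R^N$ by boxes $\cB$ of duration $Tr^2$. Take $\eta_2$ small in terms of $N$, and $\eta_3$ small in terms of $N$ and $L$. For a point $z_0\in\cB$, put $w=r^2\Delta v_l(z_0)$ and $\sH=r^2\nabla^2v_l(z_0)$. Call $\cB$ \emph{good} if, for some $z_0\in\cB$,
\begin{equation}\label{good}
r^3|\nabla\Delta v_l(z_0)|<\eta_2|w|,\qquad r^3|\nabla^3v_l(z_0)|<\eta_2|\sH|,\qquad d_\cB<\eta_3|w| .
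\end{equation}

Suppose $\cB$ is not good, and let $z_0\in\cB$ be arbitrary. By \eqref{box},
\[
\sup_\cB W_{l+L}\ls_L|w|+r^3|\nabla\Delta v_l(z_0)|+d_\cB .
\]
If one of the first two inequalities in \eqref{good} fails, then $|w|+r^3|\nabla\Delta v_l(z_0)|\ls\Theta_l(z_0)$. If only the third fails, the same sum is $\ls_Ld_\cB$. Hence $E_{l+L}\ls_L\Theta_l+d_\cB$ on $\cB$.

Suppose $\cB$ is good. Rescale it to unit size, and let $y$ be the rescaled function $v_l/|w|$. By \eqref{vl}, \eqref{pot}, \eqref{box} and \eqref{good}, Lemma \ref{hardy} applies to $y$, with $w/|w|$ and $\sH/|w|$. The smallness of $\eta$ needed here does not depend on $L$. Moreover $W_l\sim|w|$ and $W_{l+L}\sim\eps^2|w|$ on $\cB$, and $r^k|\nabla^k(v_{l+L}-v_l)|\ll\eps^2|w|$ for $k\le2$. Consequently
\[
E_{l+L}^m\sim\frac{\eps^{2m+3a}|w|^m}{(\eps^2+|y|)^a(\eps+|\nabla y|)^a},\qquad E_l^m\sim\frac{|w|^m}{(1+|y|)^a(1+|\nabla y|)^a},
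\]
and so $\int_\cB E_{l+L}^m\ls\eps^{2m+3a}\int_\cB E_l^m$.

We sum over the boxes and use \eqref{D} and \eqref{Theta}:
\[
\norm{E_{l+L}}_{L^m_{t,x}}\le C\eps^{2+3a/m}\norm{E_l}_{L^m_{t,x}}+C_LA_l,
\]
with $C$ independent of $L$. By \eqref{P1} we can fix $L$ so that $C\eps^{2+3a/m}\le\frac12\eps^\gamma$. Since $\eps^\gamma A_l\le A_{l+L}$, induction reduces the lemma to the case $0\le l<L$. There we use $E_l\ls r\Psi_l^{a/m,0}(\nabla v)$. By Lemma \ref{BMlem} and \eqref{P1},
\[
\norm{E_l}_{L^m_{t,x}}\ls\sum_{i\le l}2^{(\gamma+c-\delta)(i-l)}\norm{P_iv}_{L^\rho L^m}\ls A_l .\qedhere
\]
\end{proof}

Let $\mathbb E_l$ denote averaging in $x$ over the cubes of a grid of mesh $r$.

\begin{lemma}\label{avg}
$\big\|\mathbb E_l\frac{W_l^2}{W_l+|v_l|}\big\|_{L^m_{t,x}}\ls A_l$ for $0\le l\le M-1$.
\end{lemma}
\begin{proof}
Let $\mathsf p$ be a complex polynomial of degree at most $3$ on a unit cube. On each line, its real and imaginary parts have at most three intervals of monotonicity. So $\int(1+|\nabla\mathsf p|)(1+|\mathsf p|)^{-\kappa}\ls_\kappa1$ for $\kappa>1$. Since $\frac{m-a}{m-1}>1>\frac a{m-1}$, H\"older's inequality gives
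\begin{equation}\label{poly}
\int\frac1{1+|\mathsf p|}\ls\Big(\int\frac1{(1+|\mathsf p|)^a(1+|\nabla\mathsf p|)^a}\Big)^{1/m}.
\end{equation}
Fix $t$, a cube $K$ of the grid and $x_0\in K$, and let $w=r^2\Delta v_l(t,x_0)$. Suppose first that $r^3|\nabla\Delta v_l(t,x_0)|+\sup_Kr^4|\nabla^4v_l|<\eta_2|w|$. Then $W_l\sim|w|$ on $K$. After rescaling, $v_l/|w|$ is within $O(1)$ in $C^1$ of its cubic Taylor polynomial. So \eqref{poly} bounds the average by $C(\mathbb E_lE_l^m)^{1/m}$. In the opposite case, $\sup_KW_l\ls(\Theta_l+(r^4\nabla^4v_l)^*)(t,x_0)$. As $x_0$ is arbitrary, Lemma \ref{excess}, \eqref{D} and \eqref{Theta} finish the proof.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We may assume $j\le M+1$, since otherwise $P_jP_{\le M}=0$. Let $l=j-2$, $\tilde P=P_jP_{\le M}$ and $\Phi=\tilde PF(v_l)$. By \eqref{mult}, $|\Phi|\ls\cR_l$. The source $g\tilde P(F(v)-F(v_l))$ goes into $G_j$, by \eqref{e1}. It remains to treat
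\[
\mathcal KH(t)=\int_{-\infty}^tU(t-t')H(t')\,dt',\qquad H=\mathbf 1_Ig\Phi .
\]
For $j\le1$ we put it into $B_j$, using \eqref{e2} and Strichartz' estimate. Let $j\ge2$.

\emph{Step 1: reduction to a second difference.} Put $h=4^{-j}$, and define
\[
\partial^hH=H-H(\cdot-h),\qquad\mathcal T=1-U(-h),\qquad\mathcal LH(t)=\int_{t-h}^tU(t-h-t')H(t')\,dt' .
\]
On the Fourier support of $H$ we have $\frac14\le h|\xi|^2\le4$. So $\mathcal T^{-1}$, and $U(t)$ for $|t|\le h$, act there boundedly on all Lebesgue spaces. The identity $\mathcal K\partial^hH=\mathcal T\mathcal KH+\mathcal LH$, used twice, gives
\[
\mathcal KH=\mathcal T^{-2}\mathcal K(\partial^h)^2H-\mathcal T^{-2}\mathcal L\partial^hH-\mathcal T^{-1}\mathcal LH .
\]
By Young's inequality in time, the norm of the last two terms in $L^\infty L^2\cap L^\rho L^m$ is
\begin{equation}\label{bdry}
\ls h^{1-\sigma/q}\big(\norm\Phi_{L^{q/\sigma}L^2}+\norm\Phi_{L^{\rho_1}L^m}\big)\ls\eta^\sigma2^{-cj}A_j .
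\end{equation}
Here we used \eqref{e2}, \eqref{e3} and \eqref{P2}. On $I$, the difference between $(\partial^h)^2H$ and $\mathbf 1_{[2h,T]}g(\partial^h)^2\Phi$ has $L^1L^2$ norm bounded by \eqref{bdry} as well. All these terms go into $B_j$. Since $(\partial^h)^2\Phi(t)=\int_{t-h}^t\partial^h\partial_t\Phi$, it suffices to prove
\begin{equation}\label{goal}
h\norm{\partial^h\partial_t\Phi}_{L^{\rho'}([h,T];L^{m'})}\ls\eta^\sigma A_l .
\end{equation}

\emph{Step 2: proof of \eqref{goal}.} Let $F'$ be the real derivative of $F$. By \eqref{vl} and gauge invariance,
\[
\partial_t\Phi=\tilde P\big[F'(v_l)i\Delta v_l+igF_{2\sigma}(v_l)+F'(v_l)e_l\big].
\]
The second term is acceptable by \eqref{mult} and \eqref{e4}. The third is acceptable because $h|e_l|\ls\mathcal D_l$; here and below $L=0$.

For the first term, fix $(t,x)$. Let $d$ be the number $d_\cB$ of the box $[t-h,t]\times K$, where $K$ is the grid cube containing $x$. Put $V=\int_{t-h}^t|v_l|^\sigma dt'$ and $Z=|v_l(t)|+|v_l(t-h)|$. From \eqref{vl}, \eqref{pot}, \eqref{box} and Gronwall's inequality we get, at time $t$,
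\[
h|\partial^h\Delta v_l|\ls d,\qquad|\partial^hv_l|\ls W_l+d+V|v_l| .
\]
Also $|\partial^hF'(v_l)|\ls Z^\sigma\min(1,|\partial^hv_l|/|v_l|)$. Distinguishing the cases $d\le W_l$ and $d>W_l$, we find
\[
h\big|\partial^h[F'(v_l)i\Delta v_l]\big|\ls Z^\sigma\Big(\frac{W_l^2}{W_l+|v_l|}+d+VW_l\Big).
\]
Now $\norm{\tilde P\Xi}_{m'}\ls\norm{\mathbb E_l|\Xi|}_{m'}$ for any function $\Xi$, and $\sup_KZ\ls v_l^*(t,x)+v_l^*(t-h,x)$. By H\"older's inequality, it remains to bound $\mathbb E_l$ of the bracket by $CA_l$ in $L^m_{t,x}$. For the first two summands this is Lemma \ref{avg} and \eqref{D}. For the third,
\[
\norm{VW_l}_{L^m_{t,x}}\ls r^2\eta^\sigma\norm{W_l}_{L^\rho L^{\tilde m}}\ls r^{2-2\delta}\sum_{i\le l}2^{(2+2\delta)(i-l)}x_i\ls A_l .
\]
This proves \eqref{goal} and the proposition.\qed

\section{Local theory and scattering criterion}\label{s4}
\subsection{A priori bounds}
We denote by $\eqref{v}_M$ the equation \eqref{v} with $P_{\le M}F(v)$ in place of $F(v)$. Fix $\gamma'\in(s,\gamma)$ and define a frequency envelope, as in \cite{Tao}, by
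\[
\tilde\omega(i)=\min(2^{\beta i/2},2^{\gamma'i}),\qquad\alpha_j(f)=2^{js}\sum_i\tilde\omega(i-j)\norm{P_if}_2 .
\]
Then $\norm{\alpha(f)}_{\ell^2}\sim\norm f_{\dot H^s}$, and $\sum_i\tilde\omega(i-j)\omega(k-i)\ls\tilde\omega(k-j)$.

\begin{proposition}\label{apriori}
Let $v$ solve $\eqref{v}_M$ on $J$ with datum $f$, and let $\norm v_{S(J)}\le K$. Then
\begin{equation}\label{env}
2^{js}\norm{P_jv}_{X(J)}\le C_K\,\alpha_j(f).
\end{equation}
For $\tau_1<\tau_2$ in $J$ and $\phi\in L^2$, we also have
\begin{multline}\label{dual}
\big|\langle P_j(U(-\tau_2)v(\tau_2)-U(-\tau_1)v(\tau_1)),\phi\rangle\big|\\
\le C_{K,j}\norm f_{\dot H^s}\norm v_{S([\tau_1,\tau_2])}^\sigma\big(\norm{U(\tau)\phi}_{Y((-\infty,\tau_2])}+\langle\tau_2\rangle^{-c/2}\norm\phi_2\big).
\end{multline}
\end{proposition}
\begin{proof}
First let $J=[\tau_1,\tau_2]$ be compact and $\eta=\norm v_{S(J)}$ small. Consider a piece $J_k=J\cap I_k$ of positive length, with left endpoint $\tau_*$. Choose $k'>k$ with $1\le4^{k'}|J_k|<4$, and let $\lambda=2^{k'}$. The function $\lambda^{-2/\sigma}|\tau_*|^{-s}v(\tau_*+\lambda^{-2}t,\lambda^{-1}x)$ solves an equation of the form \eqref{unit}, with $g=|\tau_*/\tau|^\beta$. Its $L^qL^R$ norm is $\ls2^{(k-k')(2s-1/q)}\eta\le2^{k-k'}\eta$.

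We apply Proposition \ref{key} and scale back. Since $2c\le\sigma$, the gain $2^{\sigma(k-k')}$ allows us to replace $k'$ by $k$ in the weights. We obtain a decomposition on $J_k$ with
\begin{multline*}
\norm{G_{j,k}}_{L^{\rho'}L^{m'}}+2^{c|j-k|}\norm{B_{j,k}}_{X(J_k)}\\
\ls\eta^\sigma\sum_i\omega(i-j)\big(\norm{P_iv}_{L^\rho(J_k;L^m)}+2^{-c|i-k|}\norm{P_iv}_{L^\infty(J;L^2)}\big).
\end{multline*}
Extend $B_{j,k}$ by zero before $J_k$ and by the free flow after $J_k$, and sum in $k$. With $z_i=\norm{P_iv}_{X(J)}$ and $Z_j=\sum_i\omega(i-j)z_i$, this gives
\begin{equation}\label{dec}
\begin{gathered}
P_jv(\tau)=U(\tau-\tau_1)P_jv(\tau_1)+\int_{\tau_1}^\tau U(\tau-\tau')G_j(\tau')\,d\tau'+B_j(\tau),\\
\norm{G_j}_{Y'(J)}\ls\eta^\sigma Z_j,\qquad\norm{B_j}_{X(J)}\ls\eta^\sigma\min\big(1,(4^j|\tau_2|)^{-c/2}\big)Z_j .
\end{gathered}
\end{equation}
By Lemma \ref{str}, $z_j\ls\norm{P_jv(\tau_1)}_2+\eta^\sigma Z_j$. Bernstein's inequality gives $z_i\ls_{v,J}2^{-is}(1+2^{\delta i})$. As $\frac\beta2<s-\delta$, the sum $\tilde z_j=\sum_i\tilde\omega(i-j)z_i$ is finite. It satisfies $\tilde z_j\ls2^{-js}\alpha_j(v(\tau_1))+\eta^\sigma\tilde z_j$, so $2^{js}\tilde z_j\ls\alpha_j(v(\tau_1))$.

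A general compact interval splits into $O(1+K^q)$ intervals of this kind, and iteration gives \eqref{env}. Letting $\tau_1$ decrease to $\inf J$ and $\tau_2$ increase to $\sup J$ covers the remaining cases. Finally, \eqref{dual} follows from \eqref{dec} and \eqref{env}.
\end{proof}

Recall that $\frac N2-\frac NR=s+\frac1q$. Bernstein's inequality, applied from $L^\infty L^2$ or from the admissible space with time exponent $q$, gives
\begin{equation}\label{SX}
\norm{P_jv}_{S(J\cap I_k)}\ls\min\big(2^{j+k}|J\cap I_k|,\,2^{k-j}\big)^{1/q}\,2^{js}\norm{P_jv}_{X(J)} .
\end{equation}
The first of these two bounds uses only the $L^\infty L^2$ norm. The minimum is at most $2^{-|j-k|}$. Put
\[
\Gamma(f;J)=\Big\|\sum_j\min\big(2^{j+k}|J\cap I_k|,\,2^{k-j}\big)^{1/q}\alpha_j(f)\Big\|_{\ell^q_k}.
\]
This quantity is subadditive in $f$ and is $\ls\norm f_{\dot H^s}$. By dominated convergence, it tends to zero as $J$ shrinks to a point of $[-\infty,0]$. By \eqref{env} and \eqref{SX},
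\begin{equation}\label{SG}
\norm v_{S(J)}\le K\implies\norm v_{S(J)}\le C_K\Gamma(f;J).
\end{equation}
A continuity argument then provides $\eta_*>0$ such that every solution of $\eqref{v}_M$ on $J$ with datum $f$ obeys
\begin{equation}\label{small}
\Gamma(f;J)\le\eta_*\implies\norm v_{S(J)}\le1 .
\end{equation}

\subsection{Weak limits and local existence}
We extend solutions by zero outside their intervals of definition.

\begin{lemma}\label{weak}
Let $v_n$ solve $\eqref{v}_{M_n}$ on $[\tau_n,T_n)$, where $M_n\to\infty$ or $M_n=\infty$. Suppose that $\tau_n=\tau_0$ for all $n$, or that $\tau_n\to\tau_0=-\infty$, and that $T_n\to T>\tau_0$. Assume that $\norm{v_n}_S\le K$ and that the data converge weakly to $f$ in $\dot H^s$. Then there is a solution $v$ of \eqref{v} on $[\tau_0,T)$ with datum $f$ and $\norm v_S\le K$ such that, along a subsequence, $\norm{\mathbf 1_\Omega(v_n-v)}_S\to0$ for every compact $\Omega\subset(-\infty,0)\times\R^N$.
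\end{lemma}
\begin{proof}
By \eqref{env}, $\sum_j4^{js}\norm{P_jv_n}_X^2$ is bounded. By the equation and the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges to some $v$ in $L^2_{\rm loc}(\R^N)$, locally uniformly in time. As $F(v_n)$ is bounded in $L^\infty L^{R_0/p}$, the limit solves \eqref{v} in the sense of distributions. By Fatou's lemma it satisfies the same bounds as $v_n$.

By \eqref{SX}, $\norm{P_{>j}v_n}_{S(I_k)}\ls2^{(k-j)/q}$, and the same holds for $v$. Also $P_{\le j}v_n\to P_{\le j}v$ boundedly almost everywhere. This gives the stated convergence.

By \eqref{PjF}, each $P_jv$ is continuous in $L^2$. Since $\sum_j4^{js}\norm{P_jv}_{L^\infty L^2}^2<\infty$, the function $v$ is continuous in $\dot H^s$ at finite times. If $\tau_0$ is finite, the proof is complete. If $\tau_0=-\infty$, then \eqref{dual} for $v_n$ shows that $U(-\tau)v(\tau)\rightharpoonup f$ as $\tau\to-\infty$. Next, \eqref{dual} for $v$ on compact intervals shows that each $P_jU(-\tau)v(\tau)$ is Cauchy in $L^2$. So the convergence holds in $\dot H^s$.
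\end{proof}

\begin{proposition}\label{exist}
For all $\tau_0\in[-\infty,0)$ and $f\in\dot H^s$, there is a solution of \eqref{v} with datum $f$ on some interval $[\tau_0,T)$.
\end{proposition}
\begin{proof}
Let $f^n=(P_{\le n}-P_{\le-n})f$. Since $\alpha_j(f^n)\ls\alpha_j(f)$, we can choose $T$ with $\Gamma(f^n;[\tau_0,T))\le\eta_*$ for all $n$. Solve $\eqref{v}_n$ from time $\max(\tau_0,-n)$ with datum $f^n$. This is an ordinary differential equation in the space of $L^2$ functions with spectrum in $|\xi|\le2^{n+1}$. By \eqref{small} and \eqref{env}, its solution stays bounded in $\dot H^s$, hence in $L^\infty$, and so it exists up to time $T$. Now apply Lemma \ref{weak}.
\end{proof}

By Zorn's lemma, every solution extends to a maximal one.

\subsection{Scattering criterion}
\begin{proposition}\label{crit}
A maximal solution on $[-\infty,T)$ scatters if and only if $\norm v_{S([-\infty,T))}<\infty$.
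\end{proposition}
\begin{proof}
If the norm is finite, then \eqref{env} and \eqref{dual} show that $v(\tau)$ converges in $\dot H^s$ as $\tau\uparrow T$. Proposition \ref{exist} and maximality force $T=0$. Conversely, if $v$ scatters, then $\Gamma(v(\tau_1);[\tau_1,0))\to0$ as $\tau_1\uparrow0$, and \eqref{small} applies.
\end{proof}

\subsection{Data of finite mass}
\begin{proposition}\label{mass}
A solution on $[-\infty,T)$ with datum $f\in H^s$ is the transform of Tsutsumi's solution. If $f^n\to f$ in $H^s$ and $T'<T$, then for large $n$ the solution $v_n$ with datum $f^n$ exists on $[-\infty,T']$, and $v_n\to v$ in $L^\infty((-\infty,T'];H^s)$.
\end{proposition}
\begin{proof}
We work on $[-\infty,T']$. Since $\norm{P_if}_2\ls2^{-i/2}$ and $\frac\beta2<\frac12<\gamma'$, \eqref{env} gives $\norm{P_jv}_X\ls2^{-j/2}$. Apply Lemma \ref{tails} on finitely many successive intervals with small $S$ norm, and let $j\to-\infty$. We find that $v\in X$, and hence $|\tau|^{-\beta}F(v)\in Y'$. So $U(-\tau)v(\tau)$ is continuous in $L^2$, also at $-\infty$. By Strichartz' estimate, $u$ belongs to all Strichartz spaces locally in $t>0$. Therefore it is the $L^2$-solution issuing from $u(t_1)$ for each small $t_1>0$. Letting $t_1\to0$ proves the first assertion.

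Let $J_n\subset[-\infty,T']$ be the largest initial interval on which $v_n$ exists and $\norm{v_n}_S\le\norm v_S+1$. On $J_n$ we have $v_n-v\to0$ in $L^\infty L^2$, by the $L^2$ theory. Also $\alpha(f^n)\to\alpha(f)$ in $\ell^2$. By \eqref{env}, \eqref{SX} and dominated convergence, $v_n-v\to0$ in $L^\infty(J_n;\dot H^s)\cap S(J_n)$. By Proposition \ref{crit}, $J_n$ is then the whole interval for large $n$.
\end{proof}

\section{Concentration compactness}\label{s5}
Equation \eqref{v}, the $S$ norm and the $\dot H^s$ norm of the datum are invariant under the group of maps
\[
(\mathsf gv)(\tau,x)=\lambda^{\frac N2-s}v(\lambda^2\tau,\lambda x+x_0),\qquad\lambda>0,\ x_0\in\R^N .
\]
Two sequences $\mathsf g_n$, $\mathsf g_n'$ are \emph{orthogonal} if $\mathsf g_n'\mathsf g_n^{-1}$ eventually leaves every compact set. Let $f_n$ be bounded in $\dot H^s$, and let $\mathsf g_n^jf_n\rightharpoonup\psi^j$ for finitely many pairwise orthogonal sequences. Bessel's inequality then gives
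\begin{equation}\label{bessel}
\sum_j\norm{\psi^j}_{\dot H^s}^2\le\limsup_n\norm{f_n}_{\dot H^s}^2 .
\end{equation}

\begin{proposition}\label{bubbles}
Let $v_n$ be solutions of \eqref{v} on $[-\infty,T_n)$ with bounded data and $\norm{v_n}_S=K$. Along a subsequence, there are finitely many pairwise orthogonal sequences $\mathsf g_n^j$ such that $\mathsf g_n^jv_n$ converges to a solution $V^j$ as in Lemma \ref{weak}, and
\[
K\le1+\Big(\sum_j\norm{V^j}_S^R\Big)^{1/R}.
\]
\end{proposition}
\begin{proof}
Define $v_n^\flat=P_{\le k+L}v_n$ on $I_k$. By \eqref{env} and \eqref{SX}, we can fix $L$ so that $\norm{v_n-v_n^\flat}_S\le\frac12$ for all $n$. Let $\frac N{R_1}=\frac N2-s-\frac1{2q}$. Then $2<R_1<R$. By Bernstein's inequality and \eqref{env}, the numbers
\[
b_{n,k}=\sup_\tau2^{-k/(2q)}\norm{P_{\le k+L}v_n(\tau)}_{R_1}
\]
are bounded in $\ell^2_k$, uniformly in $n$.

Divide $I_k\times\R^N$ into cells $I_k\times K'$, where $K'$ is a dyadic cube of side $2^{-k}$. Call a cell \emph{large} if $|v_n^\flat|>\eps2^{k(\frac N2-s)}$ somewhere in it, and let $\Omega_n$ be the union of the large cells. Interpolation between $L^{R_1}$ and $L^\infty$ gives
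\[
\norm{\mathbf 1_{\Omega_n^c}v_n^\flat}_{S(I_k)}\ls\eps^{1-R_1/R}\,b_{n,k}^{R_1/R}.
\]
As $qR_1/R\ge2$, we can fix $\eps$ so that $K\le1+\norm{\mathbf 1_{\Omega_n}v_n}_S$.

Next we count the large cells. After scaling to $k=0$, the equation shows that $P_{\le L}v_n$ is uniformly Lipschitz in $(\tau,x)$ on the part of its lifespan with $\tau\le-\frac14$. So each large cell contributes a fixed positive amount to $\int_{-2}^{-1/4}\int_{3K'}|P_{\le L}v_n|^{R_1}$. Hence there are $\ls b_{n,k}^{R_1}$ large cells over $I_k$, and their total number is bounded in $n$.

To each large cell we attach the symmetry which moves it to $I_0\times[0,1]^N$. Along a subsequence, the number of cells is constant, and any two of the resulting sequences are either orthogonal or at bounded distance. Choose one sequence $\mathsf g_n^j$ from each class. Since $q\ge R$, Minkowski's inequality gives, for a fixed compact set $\Omega$,
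\[
\norm{\mathbf 1_{\Omega_n}v_n}_S^R\le\sum_j\norm{\mathbf 1_\Omega\,\mathsf g_n^jv_n}_S^R .
\]
The lifespan of $\mathsf g_n^jv_n$ meets $I_0$. So Lemma \ref{weak} applies, and we pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s6}
Here $p\le p_*$. By \eqref{pstar},
\begin{equation}\label{bad}
s-2+2\beta\ge p+\tfrac12,
\end{equation}
and in particular $s>\frac32$. From the preceding sections we use only the material before Section \ref{ss:exp}. Write $x=(x_1,x')$. Let $\mathcal Y$ be the space of $f\in L^2$ which are odd in $x_1$ and have spectrum in $|\xi|\le\frac12$. These are the images under $\mathcal G$ of odd data supported in the unit ball. For $f\in\mathcal Y$, let $v_f$ be the transform of the global $L^2$-solution. It is odd in $x_1$.

Suppose that the theorem is false. Then $v_f(\tau)$ converges in $\dot H^s$ as $\tau\uparrow0$ for all small $f\in\mathcal Y$. Fix a Schwartz function $f_0\in\mathcal Y$ with $\partial_1f_0(0,\cdot)\ne0$, and let $\alpha>0$ be small in terms of $f_0$.

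\emph{Step 1: uniform smallness.} The sets
\[
\mathcal Y_n=\{f\in\mathcal Y\ |\ \norm{P_{>n}v_f(\tau)}_{\dot H^s}\le\alpha\text{ for }-1/n\le\tau<0\}
\]
are closed, are invariant under translations in $x'$, and cover a ball. By Baire's theorem, some $\mathcal Y_n$ contains a ball with center $f_1$ and radius $\eps_1$. Let $f\in\mathcal Y$ with $\norm f_2<\eps_1$, and let $\mathsf T_k$ be translation by $k$ in $x_2$. Then $f+\mathsf T_kf_1\in\mathcal Y_n$.

Fix $\tau<0$, and take $m=p+1$ in \eqref{exps}. Then $R=p+1$ and $1-\delta=\frac\beta2+\frac\sigma\rho$, and $|\cdot|^{-\beta}\in L^{2/\beta}(-\infty,\tau)$. The sum $v_f+\mathsf T_kv_{f_1}$ solves \eqref{v} with an error which tends to zero in $L^{\rho'}((-\infty,\tau);L^{m'})$ as $k\to\infty$. The usual Strichartz estimate for differences gives $v_{f+\mathsf T_kf_1}(\tau)-v_f(\tau)-\mathsf T_kv_{f_1}(\tau)\to0$ in $L^2$. So $v_{f+\mathsf T_kf_1}(\tau)\rightharpoonup v_f(\tau)$, and therefore $f\in\mathcal Y_n$.

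\emph{Step 2: a simple zero.} Let $v=v_{\eps f_0}$, with $\eps$ small in terms of $\alpha$, $n$ and $\eps_1$. Fix $\frac32<s'<\gamma_1<\min(2,p+\frac12)$. We apply Lemma \ref{tails} twice.

On $(-\infty,-1/n]$ we take $m=p+1$. There $\nu\to0$ as $\eps\to0$, by the $L^2$ theory. On $[-1/n,\tau]$, for any $\tau<0$, we take $\delta=1-\beta$, so that $R=R_0$. By Step 1 and conservation of mass,
\[
\nu\ls\sup\norm v_{\dot H^s}^\sigma\ls(\alpha+2^{ns}\eps\norm{f_0}_2)^\sigma\ls\alpha^\sigma .
\]
In both cases the $X$ norm of $v$ is finite by the $L^2$ theory. We conclude that
\[
\norm{P_{>j}(v(\tau)-\eps U(\tau)f_0)}_2\le C\alpha^\sigma\eps\min\big(1,(1+|j|)2^{-\gamma_1j}\big)
\]
for all $j$ and $\tau<0$, with $C$ independent of $\alpha$, $n$ and $\eps$. Hence the limit $v(0)$ satisfies $\norm{v(0)-\eps f_0}_{H^{s'}}\le C\alpha^\sigma\eps$. For small $\alpha$, the trace theorem shows that $\mathsf a=\partial_1v(0,0,\cdot)\in L^2(\R^{N-1})$ is not zero.

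\emph{Step 3: loss of regularity.} For large $\Lambda$, put $V_\Lambda(t,z,x')=\Lambda v(\Lambda^{-2}t,\Lambda^{-1}z,x')$. Then
\begin{equation}\label{blow}
(i\partial_t+\partial_z^2+\Lambda^{-2}\Delta_{x'})V_\Lambda=-\Lambda^{2\beta-2-\sigma}|t|^{-\beta}F(V_\Lambda).
\end{equation}
Since $s>\frac32$, we have $\partial_1v(\tau)\to\partial_1v(0)$ in $C_b(\R_{x_1};L^2_{x'})$. As $v$ is odd, it follows that for $-1<t<0$,
\[
\norm{V_\Lambda(t,z,\cdot)}_{L^2_{x'}}\ls|z|,\qquad V_\Lambda(t,z,\cdot)\to z\mathsf a\ \text{ in }L^2_{x'}\quad(\Lambda\to\infty).
\]
The function $F(z)$, $z\in\R$, is not a polynomial. So there is $\psi$ with $\hat\psi\in C_c^\infty(\R\setminus\{0\})$ and $\int F(z)\psi(z)\,dz\ne0$. Choose also a Schwartz function $\phi$ with $\int F(\mathsf a)\phi\,dx'\neq0$, and a nonzero $\chi\ge0$ in $C_c^\infty((-1,0))$. Test \eqref{blow} against $\chi(t)\psi(z)\phi(x')$.

By dominated convergence, the right side equals $(C_0+o(1))\Lambda^{2\beta-2-\sigma}$ with $C_0\ne0$. On the left side, move the derivatives onto the test function. Only frequencies $|\xi|\gtrsim\Lambda$ of $v$ contribute. Their $L^2$ norm is $o(\Lambda^{-s})$, because $v(\tau)$ converges in $\dot H^s$. So the left side is $o(\Lambda^{3/2-s})$. Hence $2\beta-2-\sigma<\frac32-s$, which contradicts \eqref{bad}.\qed

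\section{Proof of Theorem \ref{thm1}}\label{s7}
Part (1) follows from Propositions \ref{exist} and \ref{mass}. For part (2), let $\mathcal S(\ell)$ be the supremum of $\norm v_S$ over all solutions on intervals $[-\infty,T)$ whose datum has $\dot H^s$ norm at most $\ell$. Put
\[
\ell^*=\sup\{\ell\ |\ \mathcal S(\ell)<\infty\}.
\]
By \eqref{small}, $\ell^*>0$. By Proposition \ref{crit}, every maximal solution with datum of norm less than $\ell^*$ scatters.

To bound $\ell^*$ from above, we argue as in \cite[Theorem 1.2]{Ma2}. For $d<1$ close to $1$, the datum $dQ$ has negative energy $\frac12\norm{\nabla u}_2^2-\frac1{p+1}\norm u_{p+1}^{p+1}$. Mass and energy are conserved, so $\norm{u(t)}_{p+1}$ is bounded from below. If $u$ scattered, we would have $\norm{u(t)}_{R_0}\ls t^{-s}$. This is impossible because $2<p+1<R_0$. Thus $2^s\ell^*\le d\norm Q_{\FH}$.

It remains to find a maximal solution with infinite $S$ norm whose datum has norm at most $\ell^*$. Such a solution does not scatter. Its datum then has norm exactly $\ell^*$, and $\ell_c=2^s\ell^*$.

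Choose solutions $v_n$ with data $f_n$ such that $\norm{f_n}_{\dot H^s}\le\ell^*+\frac1n$ and $\norm{v_n}_S>n$. For an integer $K$ and $n\ge K$, let $v_n^K$ be the restriction of $v_n$ to the initial interval on which the $S$ norm equals $K$. Apply Proposition \ref{bubbles} to $v_n^K$, and let $\psi^j$ be the datum of $V^j$. By \eqref{bessel}, at most one $\psi^j$ has norm greater than $\frac34\ell^*$. For all the others, \eqref{SG} gives $\norm{V^j}_S\le C\norm{\psi^j}_{\dot H^s}$, where $C$ depends only on $\mathcal S(\frac34\ell^*)$. Since $R\ge2$, their total contribution is bounded independently of $K$.

Consequently there are $K_0$ and $C_0$ with the following property. For each $K\ge K_0$, there is a sequence $\mathsf g_n^K$ such that $\mathsf g_n^Kv_n^K$ converges to a solution $V_K$ with
\[
\norm{V_K}_S\ge K-C_0,
\]
and the datum of $V_K$ has norm greater than $\frac34\ell^*$. By a diagonal argument, one subsequence serves for all $K$. By \eqref{bessel} again, $\mathsf g_n^K$ and $\mathsf g_n^{K_0}$ are not orthogonal along any subsequence. After another diagonal extraction, $\mathsf g_n^K(\mathsf g_n^{K_0})^{-1}$ converges for each $K$. Replacing $V_K$ by its image under a fixed symmetry, we may therefore assume that $\mathsf g_n^K=\mathsf g_n^{K_0}$.

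The $V_K$ are now limits of restrictions of the single sequence $\mathsf g_n^{K_0}v_n$, so each one extends the preceding one. Their union is a solution $V$ with $\norm V_S=\infty$. It is maximal, because the $S$ norm of a solution is finite on every closed initial subinterval of its lifespan. Its datum $\psi$ is the weak limit of $\mathsf g_n^{K_0}f_n$, so $\norm\psi_{\dot H^s}\le\ell^*$. The function $u_{0,c}=\mathcal G^{-1}\psi$ has the required properties.\qed

\end{document}
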